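\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\weakto}{\rightharpoonup}

\begin{document}

\title[Explicit construction for nonlinear kinetic Fokker--Planck equations]
{An explicit construction of global weak solutions to nonlinear kinetic Fokker--Planck equations in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

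\begin{abstract}
Choi and Song proved that the conservative nonlinear kinetic Fokker--Planck equation has global weak solutions in a bounded domain, with inflow or partial absorption-reflection boundary conditions, for all data of finite mass, energy, and entropy. We give a short, self-contained proof. The approximate solutions are defined by a formula which combines free transport with the resolvent of an Ornstein--Uhlenbeck operator. Passing to the limit requires only compactness of velocity averages, which follows from an elementary estimate in $L\log L$. The proof uses no linear kinetic Fokker--Planck theory, no fixed point theorem, no renormalization, and no strong compactness of the distribution function. It also shows that the energy inequality is an identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the existence of large-data weak solutions to
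\begin{equation}\label{eq:main}
\begin{cases}
\p_t f+v\cdot\nabla_x f=\nu_f\nabla_v\cdot\big(\cT_f\nabla_v f+(v-u_f)f\big)&\text{in }(0,T)\times\Omega\times\R^d,\\
f|_{t=0}=f^0,
\end{cases}
\end{equation}
where $\Omega\subset\R^d$ is bounded. The coefficients are determined by the moments
\[
\rho_f:=\int_{\R^d}f\dd v,\qquad j_f=\rho_fu_f:=\int_{\R^d}vf\dd v,\qquad V_f=\rho_f\cT_f:=\frac1d\int_{\R^d}|v-u_f|^2f\dd v,
\]
with $u_f=0$ and $\cT_f=0$ where $\rho_f=0$. The collision frequency is $\nu_f=\nu(\rho_f,j_f,V_f)$, where
\begin{equation}\label{eq:nu}
\nu:[0,\infty)\times\R^d\times[0,\infty)\to[0,\infty)\ \text{ is bounded and continuous, and }\nu(\rho,j,V)>0\text{ if }\rho>0.
\end{equation}
An integrable function cannot carry mass on a single velocity, so $\nu_f\cT_f>0$ wherever $\rho_f>0$. There is, however, no uniform bound on this coefficient from above or from below.

For $\nu\equiv1$ on the torus, Carlen and Gangbo \cite{CG} obtained weak solutions by alternating free transport with a constrained Wasserstein descent step. They assumed an $L^2$ datum with six velocity moments. Choi, Hwang, and Yoo \cite{CHY} treated bounded data with three moments. Choi and Song \cite{CS} then removed every assumption beyond finite mass, energy, and entropy, and allowed bounded domains and variable collision frequencies. More recently, Song \cite{Song} studied $\nu=\rho$ with specular reflection near spatially homogeneous states. Equations with the different nonlinearity $\Delta_vf^m$ are solved in \cite{BCD} by splitting and in \cite{BDM} by regularization and a fixed point argument.

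As far as we know, \cite{CS} contains the only proof of its existence theorems. There the coefficients and the data are regularized, the linearized problem is solved by the theory of Zhu \cite{Zhu}, and Schaefer's theorem gives a solution of the regularized problem. This solution is renormalized so that an averaging lemma applies. Finally, a compactness principle for weighted Fisher information, which extends an argument of Sampaio \cite{Sam}, gives strong $L^1$ convergence.

Our purpose is to prove the same theorems without these steps. We rely on three observations.
\begin{itemize}
\item Collisions do not change $\rho_f$, $u_f$, or $\cT_f$. An implicit Euler step for the collision operator is therefore a \emph{linear} problem with an explicit solution.
\item An entropy bound is enough for velocity averaging, even when the source term consists of second velocity derivatives of $L^1$ functions.
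\item Once the moments are known, the equation is linear in $f$, and the entropy dissipation is a supremum of linear functionals of $f$. Weak convergence of $f$ is thus sufficient.
\end{itemize}

\subsection{Main results}

Let $n(x)$ be the outward unit normal and $\sigma$ the surface measure on $\p\Omega$. We set
\begin{gather*}
\cO:=\Omega\times\R^d,\qquad \cO^t:=(0,t)\times\cO,\qquad w:=1+|v|^2,\qquad Y:=\p_t+v\cdot\nabla_x,\\
\Sigma_\pm^t:=\{(s,x,v)\in(0,t)\times\p\Omega\times\R^d:\pm n(x)\cdot v>0\},\qquad \Sigma^t:=\Sigma^t_+\cup\Sigma^t_-.
\end{gather*}
Integrals over $\Sigma_\pm^t$ are always taken with respect to $\mathrm d\mu:=|n(x)\cdot v|\dd s\dd\sigma\dd v$, and those over $\cO$ and $\cO^t$ with respect to Lebesgue measure. By a \emph{test function} we mean an element of $C_c^\infty(\R\times\R^d\times\R^d)$; it need not vanish on the boundary. We also write
\[
\cL_f\varphi:=\nu_f\big(\cT_f\Delta_v\varphi-(v-u_f)\cdot\nabla_v\varphi\big),\qquad
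D_f:=\frac{\nu_f}{f\cT_f}\big|\cT_f\nabla_vf+(v-u_f)f\big|^2,
\]
with $D_f:=0$ where $f=0$.

We begin with the inflow problem.

\begin{theorem}\label{thm:inflow}
Let $\Omega\subset\R^d$ be a bounded open set with $C^1$ boundary, let $\nu$ satisfy \eqref{eq:nu}, and let $T>0$. Suppose that $f^0\ge0$ and $g\ge0$ satisfy
\[
\int_\cO(w+|\log f^0|)f^0<\infty,\qquad\int_{\Sigma_-^T}(w+|\log g|)g<\infty .
\]
Then there are $f\ge0$ on $[0,T]\times\cO$ and $\gamma f\ge0$ on $\Sigma^T$, with $\gamma f=g$ on $\Sigma^T_-$, which solve \eqref{eq:main} in the following sense.
\begin{enumerate}[(I)]
\item Mass, energy, and entropy are bounded:
\[
\sup_{t\in[0,T]}\int_\cO(w+|\log f(t)|)f(t)+\int_{\Sigma^T}(w+|\log\gamma f|)\gamma f<\infty.
\]
\item For every $t\in[0,T]$ and every test function $\varphi$,
\begin{equation}\label{eq:green}
\int_\cO f(t)\varphi(t)+\int_{\Sigma_+^t}\gamma f\,\varphi=\int_\cO f^0\varphi(0)+\int_{\Sigma_-^t}\gamma f\,\varphi+\int_{\cO^t}f\,(Y\varphi+\cL_f\varphi).
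\end{equation}
\item For a.e.\ $(t,x)$ we have $\sqrt{f(t,x,\cdot)}\in H^1(\R^d)$. The gradient $\nabla_vf$ is measurable in $(t,x,v)$, and
\[
\int_{\cO^T}\nu_f\cT_f|\nabla_v\sqrt f|^2+\int_{\cO^T}\nu_f\cT_f|\nabla_vf|<\infty.
\]
In \eqref{eq:green}, the term $f\nu_f\cT_f\Delta_v\varphi$ may be replaced by $-\nu_f\cT_f\nabla_vf\cdot\nabla_v\varphi$.
\item For every $t\in[0,T]$,
\[
\int_\cO wf(t)+\int_{\Sigma_+^t}w\,\gamma f=\int_\cO wf^0+\int_{\Sigma_-^t}wg.
\]
\item For every $t\in[0,T]$,
\[
\int_\cO f(t)\log f(t)+\int_{\Sigma_+^t}\gamma f\log\gamma f+\int_{\cO^t}D_f\le\int_\cO f^0\log f^0+\int_{\Sigma_-^t}g\log g.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We compare this statement with \cite[Theorem 1.1]{CS}.
\begin{enumerate}
\item Part (IV) is stated there as an inequality.
\item We have corrected two misprints. The Green formulas in the theorems of \cite{CS} omit the term $fY\varphi$, which is present in \cite[Section 3.5]{CS}. Also, (V) is printed with $\Sigma_-^T$ in place of $\Sigma_-^t$, while \cite[Section 3.8]{CS} proves the version above. The printed version cannot hold: if $f^0=0$ and $g=\frac12\mathbf 1_{\{t>T/2,\,|v|<1\}}$, then (IV) forces $f$ and $\gamma f$ to vanish up to time $T/2$, whereas $\int_{\Sigma^T_-}g\log g<0$.
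\item The proof in \cite{CS} also shows that its approximate solutions converge strongly. That is not part of the theorem, and we make no such claim for ours.
\end{enumerate}
\end{remark}

The second result is \cite[Theorem 1.3]{CS}, again with equality in the energy balance. Let $L_xv:=v-2(n(x)\cdot v)n(x)$.

\begin{theorem}\label{thm:refl}
Let $\Omega$, $\nu$, $T$, and $f^0$ be as in Theorem \ref{thm:inflow}, and let $\theta\in[0,1)$. Then there are $f\ge0$ and $\gamma f\ge0$ with
\begin{equation}\label{eq:bc}
\gamma f(t,x,v)=\theta\,\gamma f(t,x,L_xv)\quad\text{a.e.\ on }\Sigma_-^T
\end{equation}
which satisfy \textup{(I)}, \textup{(II)}, \textup{(III)} and, for every $t\in[0,T]$,
\begin{gather}
\int_\cO wf(t)+(1-\theta)\int_{\Sigma_+^t}w\,\gamma f=\int_\cO wf^0,\label{eq:reflE}\\
\int_\cO f(t)\log f(t)+(1-\theta)\int_{\Sigma_+^t}\gamma f\log\gamma f+\int_{\cO^t}D_f\le\int_\cO f^0\log f^0.\label{eq:reflH}
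\end{gather}
\end{theorem}

By \eqref{eq:bc}, the two boundary terms in \eqref{eq:green} combine in this case into $\int_{\Sigma_+^t}\gamma f\,[\varphi-\theta\varphi(s,x,L_xv)]$, which is the form used in \cite{CS}.

\subsection{Strategy of proof}

Let $Q(f)$ denote the right-hand side of \eqref{eq:main}.

\medskip\noindent\textbf{Step 1: The collision step.}
For a density $p$ on $\R^d$, Mehler's formula gives a solution $k$ of $k-\ve Q(k)=p$. It has the same mass, momentum, and energy as $p$, and smaller entropy. The map $p\mapsto(k-p)/\ve$ is the Yosida approximation of $Q$, and it has the gain-minus-loss form of a BGK operator. That the homogeneous equation is linear and explicitly solvable is well known; see for example \cite{KL}.

\medskip\noindent\textbf{Step 2: The approximate solutions.}
On each time interval of length $\ve^2$, we let $p_\ve$ be the freely transported density and integrate $Yf_\ve=(k_\ve-p_\ve)/\ve$ along straight lines. The result is a convex combination of values of $p_\ve$ and $k_\ve$, so the entropy estimate is Jensen's inequality. Separating transport from a conservative collision step is the idea of \cite{CG}. Here the collisions are spread over the whole time interval, so that $Yf_\ve=Q(k_\ve)$ holds exactly.

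\medskip\noindent\textbf{Step 3: Compactness of the moments.}
Proposition \ref{prop:avg} applies directly to this equation. Large velocities are controlled, as in \cite{CS}, by the moment multiplier of Perthame and Lions \cite{Per,LP}.

\medskip\noindent\textbf{Step 4: Passage to the limit.}
As in Perthame's treatment of the BGK model \cite{Per}, weak convergence of the densities and strong convergence of their averages identify the equation. We write the dissipation in the classical dual form of the Fisher information, so that the same convergence gives (III) and (V).

\medskip
Apart from Mehler's formula, we use only textbook analysis: Plancherel's theorem, the Dunford--Pettis theorem, the Riesz representation theorem, and the area formula.

\subsection{Organization of the paper}

The averaging estimate is proved in Section \ref{sec:avg}, and Theorem \ref{thm:inflow} in Section \ref{sec:inflow}. Section \ref{sec:refl} changes the incoming data of the scheme and deduces Theorem \ref{thm:refl}. Appendix \ref{app} recalls the formulas for integration along characteristics.

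\section{Compactness from the entropy bound}\label{sec:avg}

The following proposition is the only source of strong compactness in the paper.

\begin{proposition}\label{prop:avg}
Let $K\subset\R^{1+d}\times\R^d$ be compact and let $A>0$. Consider the functions $F(t,x,v)$ which vanish outside $K$ and satisfy
\begin{equation}\label{eq:avghyp}
\int|F|\log(e+|F|)\le A,\qquad\Big|\int F\,Y\phi\Big|\le A\sum_{i=0}^2\|\nabla_v^i\phi\|_{L^\infty}\quad\text{for all smooth }\phi.
\end{equation}
Their averages $\rho_F=\int F\dd v$ form a relatively compact subset of $L^1(\R^{1+d})$.
\end{proposition}

\begin{remark}
The ingredients of the proof are familiar. The $L^2$ estimate is that of \cite{GLPS}, frequency-dependent splittings appear in \cite{DLM}, and integration over a short piece of characteristic is used in \cite{BD,GSR}. For averaging in $L^1$ with derivatives in the source, see \cite{ASR,AM}. The point here is to compare the scales $r$ and $r^{5/4}$, rather than $r$ and $r/2$. This makes the logarithmic errors summable, so that the equation need not be renormalized.
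\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:avg}]
Write $y=(t,x)$ and $\bar v=(1,v)$, so that $Y=\bar v\cdot\nabla_y$. Choose $R\ge1$ with $K\subset B_R\times B_R$. Let $\eta_r(y)=r^{-1-d}\eta(y/r)$ be an even mollifier supported in $B_r$. Constants depend only on $d,R,A,\eta$. We claim that
\begin{equation}\label{eq:block}
\|(\eta_r-\eta_{r^{5/4}})*\rho_F\|_{L^1}\le\frac C{\log(1/r)},\qquad0<r\le\tfrac12.
\end{equation}
Summing \eqref{eq:block} over the scales $r^{(5/4)^i}$, $i\ge0$, gives $\|\rho_F-\eta_r*\rho_F\|_{L^1}\le5C/\log(1/r)$. For fixed $r$, the functions $\eta_r*\rho_F$ form a relatively compact set by the Arzel\`a--Ascoli theorem. The proposition therefore follows from the claim.

To prove \eqref{eq:block}, we must bound $\int\rho_F\zeta$ for $\zeta=(\eta_r-\eta_{r^{5/4}})*\chi$, where $|\chi|\le1$ and $\chi$ vanishes outside $B_{R+1}$. Set $\tau=r^{9/10}$ and
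\[
\phi(y,v):=\int_0^\tau\Big(1-\frac s\tau\Big)\zeta(y+s\bar v)\dd s,\qquad m(y,v):=\frac1\tau\int_0^\tau\zeta(y+s\bar v)\dd s.
\]
Integration by parts in $s$ gives $Y\phi=m-\zeta$. Hence
\begin{equation}\label{eq:split}
\int\rho_F\zeta=\int Fm-\int F\,Y\phi.
\end{equation}
We have $\|\nabla_v^i\phi\|_{L^\infty}\le C\tau^{1+i}r^{-5i/4}\le Cr^{1/5}$ for $i\le2$. By \eqref{eq:avghyp}, the last term in \eqref{eq:split} is at most $Cr^{1/5}$ in absolute value.

Next we estimate $m$ in $L^2$. Its Fourier transform in $y$ satisfies
\[
|\widehat m(\xi,v)|\le|\widehat\zeta(\xi)|\min\Big(1,\frac2{\tau|\xi\cdot\bar v|}\Big),\qquad\text{and}\qquad\int_{B_R}\min\Big(1,\frac2{\tau|\xi\cdot\bar v|}\Big)^2\dd v\le\frac C{\tau|\xi|}.
\]
To see the second bound, write $\xi=(\xi_0,\xi')$. If $|\xi_0|\ge2R|\xi'|$, then $|\xi\cdot\bar v|\ge c|\xi|$ on $B_R$, and we use $\min(1,a)^2\le a$. Otherwise $|\xi'|\ge c|\xi|$, and we integrate first in the direction of $\xi'$. Since $\widehat\eta$ is bounded and Lipschitz, we also have $|\widehat\zeta(\xi)|^2\le Cr|\xi|\,|\widehat\chi(\xi)|^2$. Plancherel's theorem now gives
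\[
\|m\|_{L^2(\R^{1+d}\times B_R)}\le C(r/\tau)^{1/2}=Cr^{1/20}.
\]
Finally, $|m|\le2$. Splitting $F$ at the height $r^{-1/40}$, we obtain
\[
\Big|\int Fm\Big|\le Cr^{-1/40}r^{1/20}+2\int_{\{|F|>r^{-1/40}\}}|F|\le Cr^{1/40}+\frac{80A}{\log(1/r)}.
\]
This proves \eqref{eq:block}.
\end{proof}

\section{The inflow problem}\label{sec:inflow}

In this section we prove Theorem \ref{thm:inflow}. Constants $C$ may depend on the data and on test functions, but never on $\ve$.

\medskip\noindent\textbf{Setup of the problem.}
Let $q\ge0$ with $wq\in L^1(\R^d)$. Since $\rho_q(|u_q|^2+d\cT_q)=\int|v|^2q\dd v$, we have
\begin{equation}\label{eq:mom}
\int q\,(w+|u_q|^2+\cT_q)\dd v\le2\int wq\dd v.
\end{equation}
We combine this with the pointwise bound
\begin{equation}\label{eq:Lbound}
|\cL_q\phi|\le CA\,(w+|u_q|^2+\cT_q)\qquad\text{if }|\nabla_v\phi|\le A\sqrt w\text{ and }|\nabla_v^2\phi|\le A.
\end{equation}
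For a smooth compactly supported vector field $\Phi$, the dual form of the dissipation is built from
\[
\Lambda_q[\Phi]:=\nu_q\big(2(v-u_q)\cdot\Phi-2\cT_q\nabla_v\cdot\Phi-\cT_q|\Phi|^2\big).
\]
It is convenient to work with the nonnegative entropy
\begin{equation}\label{eq:beta}
\beta(q):=q\log q+3wq+2e^{-w}\ \ge\ (w+|\log q|)\,q,\qquad q\ge0.
\end{equation}
The inequality follows from $q\log q+wq\ge-e^{-w}$. For each $v$, the function $\beta$ is convex in $q$.

For $z=(t,x,v)$ we write $z_s:=(t+s,x+sv,v)$. A cylinder $U=(t_0,t_1)\times\cO$ has the entrance and exit sets
\[
\p_-U:=(\{t_0\}\times\cO)\cup(\Sigma_-^{t_1}\setminus\Sigma_-^{t_0}),\qquad\p_+U:=(\{t_1\}\times\cO)\cup(\Sigma_+^{t_1}\setminus\Sigma_+^{t_0}).
\]
We extend $\mu$ to them by setting $\mathrm d\mu=\mathrm dx\dd v$ on the time slices. For $z\in\p_-U$, let $\ell(z)\in(0,t_1-t_0]$ be the first $s>0$ with $z_s\notin U$. Up to null sets, $U$ is the disjoint union of the segments $\{z_s:0<s<\ell(z)\}$, and
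\begin{equation}\label{eq:char}
\int_U\phi=\int_{\p_-U}\int_0^{\ell(z)}\phi(z_s)\dd s\dd\mu(z),\qquad\int_{\p_+U}\phi\dd\mu=\int_{\p_-U}\phi(z_{\ell(z)})\dd\mu(z)
\end{equation}
for nonnegative or integrable $\phi$. See Appendix \ref{app}.

\subsection{The collision step}

Let $p\ge0$ be a nonzero function on $\R^d$ with $\int\beta(p)\dd v<\infty$, and abbreviate $(\nu,u,\cT)=(\nu_p,u_p,\cT_p)$. Let $G_\lambda$ be the centered Gaussian density with covariance $\lambda I$. Mehler's formula \cite[Section 2.7]{BGL}
\[
P_sq(v):=\int_{\R^d}G_{\cT(1-e^{-2\nu s})}\big(v-u-e^{-\nu s}(v'-u)\big)\,q(v')\dd v'
\]
solves the linear equation $\p_sq=\nu\nabla_v\cdot(\cT\nabla_vq+(v-u)q)$. The operators $P_s$ preserve positivity and mass, and they fix the Maxwellian $M:=G_\cT(\cdot-u)$. We define
\[
J_\ve^pq:=\int_0^\infty e^{-s}P_{\ve s}q\dd s,\qquad k:=J^p_\ve p,
\]
and we set $k:=0$ if $p=0$. If $p$ depends measurably on $(t,x)$, then so does $k$, by the explicit formula.

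\begin{lemma}\label{lem:coll}
The function $k\ge0$ has the same $\rho$, $u$, and $\cT$ as $p$. For every $\phi\in C^2(\R^d)$ with bounded second derivatives and every $\Phi\in C_c^\infty(\R^d;\R^d)$,
\begin{gather}
\int(k-p)\phi\dd v=\ve\int k\,\cL_k\phi\dd v,\label{eq:res}\\
\int\beta(k)\dd v+\ve\int k\,\Lambda_k[\Phi]\dd v\le\int\beta(p)\dd v.\label{eq:resH}
\end{gather}
\end{lemma}

\begin{proof}
We may assume $p\ne0$. The probability density $P_sp/\rho_p$ has mean $u$ and variance
\[
e^{-2\nu s}d\cT+(1-e^{-2\nu s})d\cT=d\cT.
\]
This proves the first assertion. In particular $\cL_k=\cL_p$ and $\Lambda_k=\Lambda_p$.

For any bounded function $b$ which is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, with $b'$ bounded or of one sign,
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-s}b(\ve s)\dd s=b(0)+\ve\int_0^\infty e^{-s}b'(\ve s)\dd s.
\end{equation}
Taking $b(s)=\int\phi\,P_sp\dd v$, for which $b'(s)=\int\cL_p\phi\,P_sp\dd v$, gives \eqref{eq:res}.

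For \eqref{eq:resH}, put $\cH(q):=\int q\log(q/M)\dd v$. Suppose first that $q/M$ lies between two positive constants. Then $q_s:=P_sq$ obeys the same bounds, and $q_s/M$ has bounded derivatives for $s>0$. We can thus compute, using $|a|^2\ge2a\cdot\Phi-|\Phi|^2$ and an integration by parts,
\[
-\frac{\mathrm d}{\mathrm ds}\cH(q_s)=\nu\cT\int q_s\Big|\nabla_v\log\frac{q_s}M\Big|^2\dd v\ge\int q_s\,\Lambda_p[\Phi]\dd v.
\]
By \eqref{eq:laplace} with $b(s)=\cH(q_s)$ and Jensen's inequality,
\[
\cH(J_\ve^pq)+\ve\int(J_\ve^pq)\,\Lambda_p[\Phi]\dd v\le\cH(q).
\]
Apply this to $q=\min(p,mM)+M/m$ and let $m\to\infty$. Then $\cH(q)\to\cH(p)$ by dominated convergence, and $J^p_\ve q\to k$ in $L^1$. Since $q\log(q/M)\ge-M$ for every $q\ge0$, Fatou's lemma gives
\[
\cH(k)+\ve\int k\,\Lambda_p[\Phi]\dd v\le\cH(p).
\]
This is \eqref{eq:resH}, because $k$ and $p$ have the same integrals against $w$ and against $\log M$.
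\end{proof}

\subsection{The approximate solutions}

Let $h=T/N$ with an integer $N\ge4T$, and set $\ve:=\sqrt h\le\frac12$. We define $f_\ve$ successively on the cylinders $U_i=(ih,(i+1)h)\times\cO$, $0\le i<N$. On lateral boundaries we write $\gamma f_\ve$ for its values.

The values of $f_\ve$ on $\p_-U_i$ are prescribed. On the bottom they are $f^0$ if $i=0$, and the exit values from $U_{i-1}$ otherwise. On the lateral part they are $g$. For $z\in\p_-U_i$ and $0\le s\le\ell(z)$, we set
\begin{equation}\label{eq:scheme}
p_\ve(z_s):=f_\ve(z),\qquad k_\ve:=J_\ve^{p_\ve}p_\ve,\qquad f_\ve(z_s):=\Big(1-\frac s\ve\Big)f_\ve(z)+\frac1\ve\int_0^sk_\ve(z_r)\dd r.
\end{equation}
Here the collision step is applied to $p_\ve(t,x,\cdot)$ for each $(t,x)$. The last formula defines $f_\ve$ in $U_i$, on each of its time slices, and on $\p_+U_i$. Since $s/\ve\le h/\ve=\ve\le\frac12$, it is a convex combination, and
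\begin{equation}\label{eq:p2f}
0\le p_\ve\le2f_\ve.
\end{equation}

\begin{lemma}\label{lem:scheme}
The scheme is well defined. For all $t\in[0,T]$, all test functions $\varphi$, and all $\Phi\in C_c^\infty(\cO^t;\R^d)$,
\begin{gather}
\int_\cO f_\ve(t)\varphi(t)+\int_{\Sigma_+^t}\gamma f_\ve\,\varphi=\int_\cO f^0\varphi(0)+\int_{\Sigma_-^t}\gamma f_\ve\,\varphi+\int_{\cO^t}\big(f_\ve Y\varphi+k_\ve\cL_{k_\ve}\varphi\big),\label{eq:greeneps}\\
\int_\cO\beta(f_\ve(t))+\int_{\Sigma_+^t}\beta(\gamma f_\ve)+\int_{\cO^t}k_\ve\Lambda_{k_\ve}[\Phi]\le\int_\cO\beta(f^0)+\int_{\Sigma_-^t}\beta(\gamma f_\ve),\label{eq:Heps}
\end{gather}
and all these integrals are finite.
\end{lemma}

\begin{proof}
Suppose that $\beta(f_\ve)$ is integrable on $\p_-U_i$, as it is for $i=0$. By \eqref{eq:char}, $\beta(p_\ve)$ is integrable on $U_i$. Hence Lemma \ref{lem:coll} applies for a.e.\ $(t,x)$, and \eqref{eq:resH} with $\Phi=0$ shows that $\beta(k_\ve)$ is integrable on $U_i$. In particular, $k_\ve$ is integrable on almost every segment, and \eqref{eq:scheme} makes sense.

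Since $v$ is constant along a segment, Jensen's inequality gives
\[
\beta(f_\ve(z_s))\le\beta(f_\ve(z))+\frac1\ve\int_0^s\big(\beta(k_\ve)-\beta(p_\ve)\big)(z_r)\dd r.
\]
Let $U=(ih,t)\times\cO$ with $ih<t\le(i+1)h$. We take $s$ to be the exit time from $U$ and integrate over $z\in\p_-U$. By \eqref{eq:char} and \eqref{eq:resH},
\[
\int_{\p_+U}\beta(f_\ve)\dd\mu+\int_Uk_\ve\Lambda_{k_\ve}[\Phi]\le\int_{\p_-U}\beta(f_\ve)\dd\mu.
\]
With $\Phi=0$, this shows that the construction continues on $U_{i+1}$. Summing over the cylinders gives \eqref{eq:Heps}.

Likewise, along almost every segment $f_\ve\varphi$ is absolutely continuous, with derivative $f_\ve Y\varphi+\ve^{-1}(k_\ve-p_\ve)\varphi$. We integrate by \eqref{eq:char}, use \eqref{eq:res}, and sum over the cylinders to obtain \eqref{eq:greeneps}.
\end{proof}

\subsection{Uniform estimates}\label{sec:unif}

Since $\gamma f_\ve=g$ on $\Sigma_-^T$, inequality \eqref{eq:Heps} with $\Phi=0$ yields
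\begin{equation}\label{eq:unif}
\sup_{t\in[0,T]}\int_\cO\beta(f_\ve(t))+\int_{\Sigma^T}\beta(\gamma f_\ve)\le C.
\end{equation}
By \eqref{eq:beta}, this controls mass, energy, and entropy. Fix a cutoff $\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on $B_1$, and write $\chi_R(v):=\chi(v/R)$ for $R\ge1$.

\begin{lemma}\label{lem:unif}
We have
\[
\int_{\cO^T}wk_\ve=\int_{\cO^T}wp_\ve\le C,\qquad\int_{\cO^T}w|f_\ve-p_\ve|\le C\ve,\qquad\int_{\cO^T}|v|^3f_\ve\le C.
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{lem:coll}, \eqref{eq:p2f}, and \eqref{eq:unif}. Next, \eqref{eq:scheme} gives
\[
|f_\ve-p_\ve|(z_s)\le\frac1\ve\int_0^{\ell(z)}(k_\ve+p_\ve)(z_r)\dd r.
\]
As $\ell(z)\le\ve^2$, formula \eqref{eq:char} yields $\int_{\cO^T}w|f_\ve-p_\ve|\le\ve\int_{\cO^T}w(k_\ve+p_\ve)\le C\ve$.

For the last bound, use $\varphi=(x\cdot v)\sqrt w\,\chi_R$ in \eqref{eq:greeneps} with $t=T$. Since $\Omega$ is bounded, we have $|\varphi|\le Cw$, $|\nabla_v\varphi|\le C\sqrt w$, and $|\nabla^2_v\varphi|\le C$ on $\overline\Omega\times\R^d$, uniformly in $R$. By \eqref{eq:unif}, \eqref{eq:Lbound}, and \eqref{eq:mom}, every term other than $\int f_\ve Y\varphi$ is bounded uniformly in $R$ and $\ve$. Since $Y\varphi=|v|^2\sqrt w\,\chi_R$, it remains to let $R\to\infty$.
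\end{proof}

\subsection{Compactness of the averages}\label{sec:comp}

By \eqref{eq:unif} and the Dunford--Pettis theorem, along a subsequence $\ve\to0$,
\[
f_\ve\weakto f\quad\text{in }L^1(\cO^T),\qquad\gamma f_\ve\weakto\gamma f\quad\text{in }L^1(\Sigma^T,\mu).
\]
The limits are nonnegative, and $|v|^3f\in L^1(\cO^T)$ by Lemma \ref{lem:unif}.

\begin{lemma}\label{lem:conv}
For every test function $\varphi$ and every $\Phi\in C_c^\infty(\cO^T;\R^d)$,
\[
\int k_\ve\cL_{k_\ve}\varphi\dd v\to\int f\cL_f\varphi\dd v,\qquad\int k_\ve\Lambda_{k_\ve}[\Phi]\dd v\to\int f\Lambda_f[\Phi]\dd v\qquad\text{in }L^1((0,T)\times\Omega).
\]
\end{lemma}

\begin{proof}
We first show that, if $\psi$ is a test function or one of $1,v_i,|v|^2$, then
\begin{equation}\label{eq:avgconv}
\int k_\ve\psi\dd v\to\int f\psi\dd v\quad\text{in }L^1((0,T)\times\Omega).
\end{equation}
By \eqref{eq:res}, \eqref{eq:Lbound}, \eqref{eq:mom}, and Lemma \ref{lem:unif}, the $L^1$ norm of $\int(k_\ve-f_\ve)\psi\dd v$ is at most $C\ve$. It is therefore enough to prove \eqref{eq:avgconv} with $f_\ve$ in place of $k_\ve$.

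Suppose that $\psi\in C_c^\infty(\cO^T)$. For smooth $\phi$, formula \eqref{eq:greeneps} with $\varphi=\psi\phi$ gives
\[
\int\psi f_\ve\,Y\phi=-\int f_\ve\,\phi\,Y\psi-\int k_\ve\cL_{k_\ve}(\psi\phi).
\]
Hence $F=\psi f_\ve$ satisfies \eqref{eq:avghyp} with $A$ independent of $\ve$. By Proposition \ref{prop:avg}, the weakly convergent sequence $\int f_\ve\psi\dd v$ converges strongly.

For general $\psi$, multiply it by a cutoff in $C_c^\infty(\cO^T;[0,1])$ equal to $1$ on $E\times B_R$, where $E\subset(0,T)\times\Omega$ is compact. This changes $\int f_\ve\psi\dd v$ in $L^1$ by at most
\[
\frac CR\int_{\cO^T}|v|^3f_\ve+CR^2\int_{E^c\times B_R}f_\ve,
\]
and similarly for $f$. By Lemma \ref{lem:unif} and equi-integrability, this is uniformly small if we choose first $R$ and then $E$ large. This proves \eqref{eq:avgconv}.

Each expression in the lemma is a finite sum of terms $c_{k_\ve}\int k_\ve\psi\dd v$, where $\psi$ is a test function and $c$ stands for $\nu$, $\nu\cT$, or a component of $\nu u$. From any subsequence, extract a further one along which \eqref{eq:avgconv} holds a.e.\ for this $\psi$ and for $1,v_i,|v|^2$. On $\{\rho_f>0\}$ we then have $c_{k_\ve}\to c_f$ a.e., by continuity of $\nu$. Moreover, by \eqref{eq:mom},
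\[
\Big|c_{k_\ve}\int k_\ve\psi\dd v\Big|\le C\int wk_\ve\dd v.
\]
The right-hand side converges a.e.\ and in $L^1$ to $C\int wf\dd v$, which vanishes on $\{\rho_f=0\}$. Thus $c_{k_\ve}\int k_\ve\psi\dd v\to c_f\int f\psi\dd v$ almost everywhere. The generalized dominated convergence theorem gives convergence in $L^1$.
\end{proof}

\subsection{Passing to the limit: the very weak formulation}\label{sec:limit}

Fix $t\in[0,T]$. By Lemma \ref{lem:conv}, every term in \eqref{eq:greeneps} other than the first converges, so the first converges too. The family $\{f_\ve(t)\}$ is weakly relatively compact in $L^1(\cO)$ by \eqref{eq:unif}. Hence $f_\ve(t)$ converges weakly for \emph{every} $t$, without further extraction. By dominated convergence in time, the limit equals $f(t)$ for a.e.\ $t$, and we take it as the definition of $f(t)$ for all $t$. The limit of \eqref{eq:greeneps} is then \eqref{eq:green}, which proves (II).

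Because $\beta$ is nonnegative and convex, its integrals are lower semicontinuous under weak $L^1$ convergence. Thus \eqref{eq:unif} and \eqref{eq:beta} give (I).

\subsection{The energy identity}\label{sec:energy}

Use $\varphi=w\chi_R$ in \eqref{eq:green} and let $R\to\infty$. Here $Y\varphi=0$, and dominated convergence applies to the other terms by (I), \eqref{eq:Lbound}, and \eqref{eq:mom}. Since
\[
\int f\cL_fw\dd v=2\nu_f\Big(d\rho_f\cT_f-\int v\cdot(v-u_f)f\dd v\Big)=0,
\]
we obtain
\begin{equation}\label{eq:energy}
\int_\cO wf(t)+\int_{\Sigma_+^t}w\,\gamma f=\int_\cO wf^0+\int_{\Sigma_-^t}w\,\gamma f.
\end{equation}
As $\gamma f=g$ on $\Sigma_-^T$, this is (IV).

\subsection{The entropy inequality and the weak formulation}

The right-hand side of \eqref{eq:Heps} does not depend on $\ve$. On the left we pass to the limit by lower semicontinuity and Lemma \ref{lem:conv}. We then subtract three times (IV). The terms containing $e^{-w}$ cancel, because $v\mapsto-v$ exchanges $\Sigma_+^t$ and $\Sigma_-^t$. What remains is
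\begin{equation}\label{eq:dual}
\int_{\cO^t}f\Lambda_f[\Phi]\le B(t)\qquad\text{for all }t\in(0,T]\text{ and }\Phi\in C_c^\infty(\cO^t;\R^d),
\end{equation}
where
\[
B(t):=\int_\cO f^0\log f^0-\int_\cO f(t)\log f(t)+\int_{\Sigma_-^t}g\log g-\int_{\Sigma_+^t}\gamma f\log\gamma f<\infty.
\]

\begin{lemma}\label{lem:riesz}
Let $f\ge0$ with $wf\in L^1(\cO^T)$ satisfy \eqref{eq:dual} for some finite numbers $B(t)$. Then \textup{(III)} holds, and $\int_{\cO^t}D_f\le B(t)$ for every $t\in(0,T]$.
\end{lemma}

\begin{proof}
Put $a:=\nu_f\cT_f$. By \eqref{eq:mom}, both $af$ and $\nu_f(v-u_f)f$ are integrable. Fix $t$ and define
\[
\lambda(\Phi):=\int_{\cO^t}\big(\nu_f(v-u_f)f\cdot\Phi-af\,\nabla_v\cdot\Phi\big).
\]
Then \eqref{eq:dual} reads $2\lambda(\Phi)-\int_{\cO^t}af|\Phi|^2\le B(t)$. Optimizing over multiples of $\Phi$ gives $\lambda(\Phi)^2\le B(t)\int_{\cO^t}af|\Phi|^2$. By the Riesz representation theorem in the $L^2$ space with weight $af$, there is a measurable vector field $W$ such that
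\[
\int_{\cO^t}af|W|^2\le B(t),\qquad\nabla_v(af)+\nu_f(v-u_f)f=afW\quad\text{in }\mathcal D'(\cO^t).
\]
The function $afW$ is integrable by the Cauchy--Schwarz inequality. Testing with products and using Fubini's theorem, we see that the identity holds in $\mathcal D'(\R^d_v)$ for a.e.\ $(s,x)$.

Where $\rho_f=0$, we have $f=0$ and $\nabla_vf=0$. Where $\rho_f>0$, we may divide by $a>0$, which does not depend on $v$. We find that $f(s,x,\cdot)\in W^{1,1}(\R^d)$, with
\begin{equation}\label{eq:grad}
\nabla_vf=f\Big(W-\frac{v-u_f}{\cT_f}\Big).
\end{equation}
Therefore $D_f=af|W|^2$, and $\int_{\cO^t}D_f\le B(t)$.

Now take $t=T$. By \eqref{eq:grad}, $\nabla_vf$ is measurable and $a\nabla_vf\in L^1(\cO^T)$. Integration by parts in $v$ then gives the last assertion of (III). Finally, the chain rule for $\sqrt{f+\delta}$ with $\delta\downarrow0$ shows that $\sqrt{f(s,x,\cdot)}\in H^1(\R^d)$ for a.e.\ $(s,x)$, and
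\[
4\int_{\cO^T}a|\nabla_v\sqrt f|^2\le2\int_{\cO^T}af|W|^2+2\int_{\cO^T}\nu_f\frac{|v-u_f|^2}{\cT_f}f\le2B(T)+2d\int_{\cO^T}\nu_ff<\infty,
\]
where the integrands are zero on $\{\rho_f=0\}$.
\end{proof}

\noindent\textbf{Conclusion.} Lemma \ref{lem:riesz} and \eqref{eq:dual} give (III) and (V). Parts (I), (II), and (IV) were proved above, so Theorem \ref{thm:inflow} follows. \qed

\section{The partial absorption-reflection problem}\label{sec:refl}

To keep the scheme explicit, we delay the reflection by one time step.

\begin{proof}[Proof of Theorem \ref{thm:refl}]
We use \eqref{eq:scheme} with $g$ replaced by
\begin{equation}\label{eq:delay}
\gamma f_\ve(t,x,v):=\theta\,\gamma f_\ve(t-h,x,L_xv)\quad\text{on }\Sigma_-^T,
\end{equation}
where the right-hand side is zero for $t<h$. The map $v\mapsto L_xv$ exchanges $\Sigma_+^t$ and $\Sigma_-^t$, and it preserves $\mu$ and $w$. By convexity, $\beta(\theta q)\le\theta\beta(q)+(1-\theta)\beta(0)$. The lateral entrance data on $U_i$ are thus known from $U_{i-1}$ and have a finite $\beta$-integral. Hence Lemma \ref{lem:scheme} holds with the same proof.

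Since $\beta\ge0$, we also have
\begin{equation}\label{eq:DG}
\int_{\Sigma_-^t}\beta(\gamma f_\ve)\le\theta\int_{\Sigma_+^t}\beta(\gamma f_\ve)+(1-\theta)\int_{\Sigma_+^t}\beta(0)+Ch,
\end{equation}
where $Ch$ accounts for the time interval $(0,h)$. Inserting this in \eqref{eq:Heps} gives
\begin{equation}\label{eq:Hrefl}
\int_\cO\beta(f_\ve(t))+(1-\theta)\int_{\Sigma_+^t}\beta(\gamma f_\ve)+\int_{\cO^t}k_\ve\Lambda_{k_\ve}[\Phi]\le\int_\cO\beta(f^0)+(1-\theta)\int_{\Sigma_+^t}\beta(0)+Ch.
\end{equation}
Since $\theta<1$, inequality \eqref{eq:Hrefl} with $\Phi=0$, followed by \eqref{eq:DG}, gives the uniform bound \eqref{eq:unif}.

In Sections \ref{sec:unif}--\ref{sec:energy}, up to and including \eqref{eq:energy}, the incoming data were used only through \eqref{eq:unif}. We therefore obtain a limit $(f,\gamma f)$ which satisfies (I), (II), and \eqref{eq:energy}, together with Lemma \ref{lem:conv} and $f_\ve(t)\weakto f(t)$ for all $t$.

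To identify the boundary condition, let $\psi\in C_c((0,T)\times\p\Omega\times\R^d)$, extended by zero in time. By \eqref{eq:delay},
\[
\int_{\Sigma_-^T}\gamma f_\ve\,\psi=\theta\int_{\Sigma_+^T}\gamma f_\ve(t,x,v)\,\psi(t+h,x,L_xv).
\]
As $\psi$ is uniformly continuous, the limit of this identity gives \eqref{eq:bc}. Then \eqref{eq:energy} becomes \eqref{eq:reflE}.

Finally, pass to the limit in \eqref{eq:Hrefl} by lower semicontinuity and Lemma \ref{lem:conv}, and subtract three times \eqref{eq:reflE}. The terms containing $\beta(0)=2e^{-w}$ cancel, and we get \eqref{eq:dual} with
\[
B(t)=\int_\cO f^0\log f^0-\int_\cO f(t)\log f(t)-(1-\theta)\int_{\Sigma_+^t}\gamma f\log\gamma f.
\]
Lemma \ref{lem:riesz} now gives (III) and \eqref{eq:reflH}.
\end{proof}

\appendix
\section{Integration along characteristics}\label{app}

The formulas \eqref{eq:char} are classical in transport theory; see for instance \cite{Bar}. We recall the argument to make clear that a $C^1$ boundary is enough.

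Fix $v$, let $Z:=(t_0,t_1)\times\Omega$, and set $\pi(t,x):=x-tv$. The fibers of $\pi$ are the characteristic lines. The boundary of $Z$ consists of the $C^1$ hypersurfaces $\{t_0,t_1\}\times\Omega$ and $(t_0,t_1)\times\p\Omega$, and of the edges $\{t_0,t_1\}\times\p\Omega$, which have zero $d$-dimensional measure. The tangential Jacobian of $\pi$ equals $1$ on the first hypersurface and $|n(x)\cdot v|$ on the second. It is therefore the density of the measure $\mu_v$ obtained from $\mu$ by fixing $v$. The area formula \cite[Chapter 2]{AFP} states that, for Borel $\phi\ge0$,
\begin{equation}\label{eq:area}
\int_{\p Z}\phi\dd\mu_v=\int_{\R^d}\ \sum_{z\in\p Z\cap\pi^{-1}(y)}\phi(z)\dd y.
\end{equation}
Take $\phi=1$, and then the indicator of the edges and of the set $\{n\cdot v=0\}$. It follows that almost every line meets $\p Z$ in finitely many points and crosses it transversally at each of them. Such a line intersects $Z$ in finitely many segments, which match its entrance points one-to-one with its exit points.

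Applying \eqref{eq:area} to the entrance and exit sets gives the second formula in \eqref{eq:char} for fixed $v$. The first follows in the same way from
\[
\int_Z\phi=\int_{\R^d}\int_\R(\mathbf 1_Z\phi)(t,y+tv)\dd t\dd y,
\]
after splitting the inner integral over the segments. It remains to integrate in $v$.

\end{document}
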